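\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A quantum ``Guess My Number'' protocol for any detection
efficiency with three qutrits or six qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified ``Guess My Number'' game of Cabello and
L\'opez-Tarrida was meant to show a quantum advantage at any
detection efficiency $\sigma$. We point out that shared randomness
wins it with certainty for $\sigma\le0.79$ (three parties) and
$\sigma\le0.70$ (four parties), and we construct games that do have
the intended property. For every $\sigma>0$, one fixed state of three
qutrits, or of six separately detected qubits, wins every round
played. Any classical team that plays as often wins with probability
arbitrarily close to $1/2$, even with any fixed amount of
communication. With four qutrits or eight qubits, the number of
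settings and the inverse of the tolerated noise are polynomial in
$1/\sigma$. We also prove that no three-qubit state and no qubit GHZ
state can do the same in a protocol of this type.
\end{abstract}

\maketitle

Separated parties who share an entangled state can solve some
distributed problems with less communication than any classical team
needs~\cite{CB97,BCMW10}. This advantage is sensitive to the loss of
particles. If the quantum team may give up whenever a detector fails,
the classical team must be allowed to give up equally often, and it
can choose its moments. It is therefore natural to ask how small an
entangled system can be if its advantage is to survive every amount
of loss.

A convenient setting for this question is the ``Guess My Number''
(GMN) contest of Steane and van Dam~\cite{Sv00}. Each of $c$ isolated
contestants receives $0$, $1/2$, $1$, or $3/2$ apples, with an
integer total. Alice must find the parity of the total from one bit
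sent by each teammate, which a Greenberger-Horne-Zeilinger (GHZ)
state lets her do without error. Cabello and
L\'opez-Tarrida~\cite{CL05} allowed the contestants to refuse rounds,
provided that they play a fraction $p$ of them and that all inputs
are equally frequent in the played rounds. Alice receives the sum
modulo 2 of the bits. With detectors of efficiency $\sigma$, the
quantum team has $p=\sigma^c$. These authors concluded that an
advantage remains for any $\sigma$, and proposed to work at
$\sigma=0.55$ for $c=3$ and at $\sigma=0.47$ for $c=4$. A three-party
variant of GMN was later realized with photons~\cite{Zhang07}.

The obstacle is that shared randomness removes this advantage. Let
every contestant other than Alice and Bob agree to play only if the
fractional part of his portion matches a fair coin known to the whole
team. Alice then knows all the fractional parts, since Bob's follows
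from the total being an integer. If her teammates send their integer
parts, she always wins. Every input is played with probability
$2^{2-c}$, so there is no advantage for $\sigma^c<2^{2-c}$. This
range contains both proposed working points. Strategies of this kind
are familiar from the detection loophole in GHZ
experiments~\cite{Larsson98,CRV08}.

Other schemes tolerate more loss. Bell tests are known with thresholds
of $0.50$ for three qubits~\cite{PV15} and about $0.38$ for
eight~\cite{PVB12}. The threshold can be sent to zero by increasing
the local dimension~\cite{Massar02,Miklin22} or the number $q$ of
qubits. In the latter case it decreases as $8/q$~\cite{BHMR03}, with
evidence for $2/q$~\cite{PVB12}. In all these schemes, the entangled
system has to grow without bound as $\sigma\to0$.

The closest work to ours is that of de Gois, Santos, and
Vieira~\cite{GSV26}. They proved that no finite one-way message
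reproduces exactly the correlations of two maximally entangled
ququarts, whereas $357$ bits suffice for any bipartite state in which
the receiver holds a qutrit. Castellano, Sekatski, and
Brunner~\cite{CSB26} extended the impossibility to alphabets of finite
expected size. The mechanism in Ref.~\cite{GSV26} is that a quantum
probability grows quadratically away from its zeros, while a classical
one, on average, grows more slowly. That argument is insensitive to
constant factors, so it should apply to lossy ququarts as well. It
concerns exact simulation with a continuum of settings, however, and
explicit noise-tolerant tasks are left open there. It also requires
measurements on four-level systems.

In this paper we obtain a quantitative, multiparty form of that
mechanism. We construct GMN games in which a fixed state of three
qutrits, or of six qubits held by six parties, has an advantage for
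every $\sigma>0$. The gap is essentially the largest possible, $1$
versus $1/2$, and it persists with finitely many settings and nonzero
noise. To our knowledge, no fixed state of separately measured qubits
or qutrits was known to be Bell nonlocal at every efficiency. We also
show that, in protocols of this type, neither the number three nor the
dimension three can be lowered.

The game has $c=3$ or $c=4$ contestants, the last of whom is Alice,
and a parameter $0<\epsilon<1$. Let $Q$ be the square of complex
numbers with $|\mathrm{Re}\,z|,|\mathrm{Im}\,z|\le1/2$. The referee
draws $a_1,\dots,a_c$ and $b_1,\dots,b_{c-1}$ independently and
uniformly from $Q$. His number is
\begin{equation}
n=a_1+b_1a_2+\dots+b_{c-1}a_c .
\label{number}
\end{equation}
He also prepares a decoy $n+t$, where $t$ is real and independent of
the other variables. For $c=4$, $t=\pm\epsilon$ with equal
probabilities. For $c=3$, $t$ has density
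\begin{equation}
\frac{1}{Z|t|^3}\quad(\epsilon\le|t|\le1),\qquad Z=\epsilon^{-2}-1 .
\label{density}
\end{equation}
We write $\langle\cdot\rangle$ for the average over $t$, so that
$\langle t^2\rangle$ equals $\epsilon^2$ for $c=4$ and
$2\ln(1/\epsilon)/Z$ for $c=3$.

Contestant $j<c$ receives $(a_j,b_j)$. Alice receives $a_c$ and the
two candidates $n$ and $n+t$, listed by increasing real part. Each
contestant then agrees or refuses to play. If all agree, Alice names
one candidate, and the team wins if it is $n$. There is also a
\emph{split} game with $2c$ contestants, in which Alice receives only
the candidates and each $a_j$ and $b_j$ goes to a different person.

Let $q$ be the number of contestants, so $q=c$ or $q=2c$. The team
must play with probability at least
\begin{equation}
p=\sigma^q\langle t^2\rangle/4000 .
\label{rate}
\end{equation}
No condition is placed on which inputs are played. A classical team
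may share unlimited randomness. It may also exchange $\ell$ bits in
total, interactively, before deciding whether to play. The quantum
team exchanges none. Let $P_C$ and $P_Q$ be their probabilities of
winning a played round. Our main result is the following.

\emph{For every $\sigma>0$, a fixed state of $c$ qutrits (or of $2c$
qubits in the split game), detected with independent efficiencies
$\sigma$, meets the requirement (\ref{rate}) with $P_Q=1$. Every
classical team that meets it has}
\begin{align}
P_C&\le\frac12+128\left[\frac{2^\ell}{\sigma^q\ln(1/\epsilon)}\right]^{1/3}
&&(c=3),\label{main3}\\
P_C&\le\frac12+128\left[\frac{2^\ell\epsilon}{\sigma^q}\right]^{1/4}
&&(c=4).\label{main4}
\end{align}
For any $\sigma$ and $\ell$, both bounds tend to $1/2$ as
$\epsilon\to0$.

We begin with the classical team. Let $W$ and $L$ be the
probabilities that a round is played and won, and played and lost. We
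shall bound $(1-\theta)W-L$ for $0<\theta\le1$. Since this expression
is linear, it suffices to treat deterministic strategies. It also
suffices to treat the unsplit game, whose contestants can imitate any
team of the split game.

We use the standard decomposition of a protocol into product
sets~\cite{KN97,BHMR03}. Fix one of the at most $2^\ell$
conversations. For $j<c$, let $f_j(a_j,b_j)=1$ if the input of
contestant $j$ is consistent with this conversation and he then
agrees to play. Let $f_j=0$ otherwise, and also outside $Q^2$. Given
$a_c$, the joint density for $n=w$ and $f_1=\dots=f_{c-1}=1$ is
\begin{align}
H(w,a_c)=\int & f_1\Big(w-\sum_{j=1}^{c-1}b_ja_{j+1},\,b_1\Big)\,db_1
\nonumber\\
&\times\prod_{j=2}^{c-1}f_j(a_j,b_j)\,da_j\,db_j .
\end{align}
Integrals over complex variables are with respect to area. The
function $H$ on $\mathbb C\times Q$ is bounded and nonnegative. It
vanishes outside $(cQ)\times Q$, a set of volume $c^2$. We shall often
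omit the argument $a_c$.

Let $g(w,w')=1$ if Alice, holding $a_c$ and the candidates $w$ and
$w'$, is consistent with the conversation, agrees to play, and names
$w$. Let $g=0$ otherwise. The conversation contributes
$\langle\int H(w)g(w,w+t)\rangle$ to $W$ and
$\langle\int H(w)g(w+t,w)\rangle$ to $L$. Since $t$ and $-t$ are
equally likely, the latter equals
$\langle\int H(w+t)g(w,w+t)\rangle$. Dropping negative terms gives
\begin{equation}
(1-\theta)W-L\le2^\ell\Delta ,
\label{bell}
\end{equation}
where $\Delta$ is the supremum over the $f_j$ of
\begin{equation}
\Big\langle\int_{H(w+t)<(1-\theta)H(w)}H(w)\,dw\,da_c\Big\rangle .
\label{delta}
\end{equation}
Thus the team gains only where $H$ falls by a finite fraction over the
distance $|t|$.

The key fact is that $H$ has $c-1$ square-integrable derivatives,
however irregular the $f_j$ may be. This is a continuous analog of the
discrepancy bound for the inner product function~\cite{KN97}. Put
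$e(z)=\exp(-2\pi i\,\mathrm{Re}\,z)$ and, for complex $\lambda\ne0$,
define
\begin{align*}
\varphi_\lambda(b)&=\textstyle\int f_1(a,b)\,e(\lambda a)\,da,\\
(U_\lambda\varphi)(a)&=\textstyle\int\varphi(b)\,e(\lambda ab)\,db,\\
(F_j\varphi)(b)&=\textstyle\int f_j(a,b)\,\varphi(a)\,da .
\end{align*}
By Eq.~(\ref{number}), the Fourier transform
$\hat H(\lambda,a_c)=\int H(w,a_c)e(\lambda w)\,dw$ is
\begin{equation}
\hat H(\lambda,a_c)=
(U_\lambda F_{c-1}\cdots U_\lambda F_2U_\lambda\varphi_\lambda)(a_c),
\end{equation}
with $c-1$ factors $U_\lambda$. Each $F_j$ has norm at most $1$ on
$L^2(\mathbb C)$, because $\int f_j^2\le1$. The operator $U_\lambda$
is a Fourier transform followed by a rescaling of the plane by
$\lambda$, so its norm is $1/|\lambda|$. Moreover,
$\int\|\varphi_\lambda\|_2^2\,d\lambda=\int f_1^2\le1$ by Plancherel's
theorem. Hence
\begin{equation}
\int|\lambda|^{2(c-1)}|\hat H(\lambda,a_c)|^2\,d\lambda\,da_c\le1 .
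\label{fourier}
\end{equation}
With $x=\mathrm{Re}\,w$, it follows that the weak derivative satisfies
\begin{equation}
\|\partial_x^{\,c-1}H\|_2\le(2\pi)^{c-1}.
\label{smooth}
\end{equation}
Let $h(x)$ be the restriction of $H$ to fixed $\mathrm{Im}\,w$ and
$a_c$. On almost every such line, after a change on a null set, $h$ is
a nonnegative function of compact support whose derivative of order
$c-2$ is absolutely continuous.

Consider first $c=3$. Define
\begin{equation}
M_\pm(x)=\sup_{r>0}\frac1r\int_0^r|h''(x\pm s)|\,ds
\end{equation}
and $M=\max(M_+,M_-)/2$. The Hardy-Littlewood maximal
theorem~\cite{HL30} states that $\|M_\pm\|_2\le2\|h''\|_2$, so
$\|M\|_2\le\sqrt2\,\|h''\|_2$. Integrating $h''$ twice gives
\begin{equation}
|h(x+s)-h(x)-sh'(x)|\le s^2M(x)
\end{equation}
for every real $s$. Since $h\ge0$, the quadratic $h+sh'+s^2M$ is never
negative, and therefore $h'^2\le4hM$. This is a form of Glaeser's
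inequality~\cite{Glaeser63}. If $h(x+t)<(1-\theta)h(x)$, then
$\theta h<2|t|\sqrt{hM}+t^2M$ at the point $x$. Completing the square
gives
\begin{equation}
|t|\sqrt M>(\sqrt{1+\theta}-1)\sqrt h\ge0.4\,\theta\sqrt h .
\end{equation}
We now integrate over $t$ first, much as in Ref.~\cite{Nguyen06}.
Under the density (\ref{density}), $|t|>\tau$ has probability at most
$1/(Z\tau^2)$. The point $x$ thus contributes at most
$M(x)/(0.16\,\theta^2Z)$ to the expression (\ref{delta}). By the
Cauchy-Schwarz inequality and Eq.~(\ref{smooth}), the integral of $M$
over $(3Q)\times Q$ is at most $3\sqrt2\,(2\pi)^2$. Therefore
\begin{equation}
\Delta\le\frac{524\,\langle t^2\rangle}{\theta^2\ln(1/\epsilon)}
\qquad(c=3).
\label{delta3}
\end{equation}

For $c=4$ we need the following inequality, valid for $s>0$:
\begin{equation}
\int_{|h'|<s|h''|}|h''|\,dx\le s\,\|h'''\|_1 .
\label{turning}
\end{equation}
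To prove it, note that $(|h'+sh''|-|h'-sh''|)/2$ is absolutely
continuous with compact support, so its derivative integrates to zero.
That derivative is almost everywhere $A_-h''+sA_+h'''$, where
\[
A_\pm=\tfrac12[\mathrm{sgn}(h'+sh'')\pm\mathrm{sgn}(h'-sh'')].
\]
The term $A_-h''$ is nonnegative, and it equals $|h''|$ where
$|h'|<s|h''|$. Since $|A_+|\le1$, Eq.~(\ref{turning}) follows.

Now fix $t=\pm\epsilon$, and let $B$ be the set where
$h(x+t)<(1-\theta)h(x)$. Put $r=2\epsilon/\theta$, and let $m(x)$ be
the maximum of $|h''|$ on $[x-r,x+r]$. Positivity of $h(x\pm r)$ gives
$|h'|\le h/r+rm/2$. On $B$ we thus have
\[
\theta h<\epsilon|h'|+\tfrac12\epsilon^2m
\le\tfrac12\theta h+\tfrac12(\epsilon r+\epsilon^2)m ,
\]
which implies
\begin{equation}
h\le\tfrac34r^2m,\qquad|h'|\le\tfrac54rm .
\label{onB}
\end{equation}
Let $V(x)=\int_{x-r}^{x+r}|h'''|$. Then $m\le|h''|+V$ and
$\int V=2r\|h'''\|_1$. Where $|h''|\le V$, we have $m\le2V$. On the
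rest of $B$, we have $m<2|h''|$ and hence $|h'|<\frac52r|h''|$.
Equation (\ref{turning}) then gives
$\int_Bm\le(4r+5r)\|h'''\|_1$, and Eq.~(\ref{onB}) gives
\begin{equation}
\int_Bh\,dx\le54\,\epsilon^3\theta^{-3}\|h'''\|_1 .
\end{equation}
By the Cauchy-Schwarz inequality and Eq.~(\ref{smooth}),
$\|\partial_x^3H\|_1\le4(2\pi)^3$. Therefore
\begin{equation}
\Delta\le\frac{54000\,\epsilon\,\langle t^2\rangle}{\theta^3}
\qquad(c=4).
\label{delta4}
\end{equation}

Finally, $P_C=W/(W+L)$ and $W+L\ge p$, so Eq.~(\ref{bell}) implies
\begin{equation}
2P_C-1\le\theta+2^\ell\Delta/p .
\end{equation}
Take $\theta$ to be the last term of Eq.~(\ref{main3}) or
(\ref{main4}); if that term exceeds $1$, there is nothing to prove.
Since $524\times4000<128^3$ and $54000\times4000<128^4$,
Eqs.~(\ref{delta3}) and (\ref{delta4}) give $2^\ell\Delta/p\le\theta$.
This proves both classical bounds. Inequality (\ref{bell}) holds in
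each round whatever happened before, so the expected numbers of wins
and losses obey it even if the team has memory.

We turn to the quantum team. As in nondeterministic quantum
communication~\cite{MBCC01,deWolf03}, the idea is to make an amplitude
vanish exactly on the inputs to be excluded. The contestants proceed
as follows.

(1) They share, for $c=3$ and $c=4$ respectively, the qutrit states
\begin{align}
|\Psi_3\rangle&=\tfrac12(|100\rangle+|210\rangle+|021\rangle+|002\rangle),\\
|\Psi_4\rangle&=\tfrac1{\sqrt5}(|1000\rangle+|2100\rangle+|0210\rangle
\nonumber\\
&\qquad\quad+|0021\rangle+|0002\rangle).
\end{align}

(2) Alice tosses a fair coin to select one of her candidates, which we
call $w$.

(3) Each contestant makes a two-outcome projective measurement. The
outcome ``yes'' corresponds, after normalization, to
\begin{equation}
\langle0|+a_j\langle1|+b_j\langle2|
\quad\text{or}\quad
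\langle0|+a_c\langle1|-w\langle2|,
\end{equation}
for contestant $j<c$ or for Alice, respectively.

(4) A contestant agrees to play only if the particle is detected and
the outcome is ``yes.'' If the round is played, Alice names the
candidate that she did \emph{not} select.

In the split game, each qutrit is replaced by two qubits according to
$|0\rangle\to|00\rangle$, $|1\rangle\to|10\rangle$, and
$|2\rangle\to|01\rangle$. For $c=3$ the state becomes
\begin{equation}
\tfrac12(|100000\rangle+|011000\rangle+|000110\rangle+|000001\rangle).
\label{six}
\end{equation}
The qubits go, in order, to the holders of $a_1,b_1,a_2,\dots,a_c$ and
to Alice. The holder of a number $z$ projects on
$\langle0|+z\langle1|$, and Alice projects on $\langle0|-w\langle1|$.

In both versions, the terms of the state produce the terms of $n-w$
one by one. The round is therefore played with probability
\begin{equation}
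\frac{\sigma^q\,|n-w|^2}{(c+1)K},
\label{born}
\end{equation}
where $K\ge1$ is the product of the squared norms of the vectors used.
This vanishes when $w=n$, so Alice never names the decoy and $P_Q=1$.
With probability $1/2$ she selects the decoy, and then $|n-w|=|t|$.
Since $|z|^2\le1/2$ on $Q$ and $|w|^2\le10.3$, we have
$2(c+1)K\le10\,(3/2)^7\,(11.3)<2000$ in all cases. The team thus plays
with probability at least $2p$. This completes the proof of the main
result.

The spare factor of $2$ allows for finite inputs and an imperfect
source. Suppose that the referee rounds the real and imaginary parts
of everything he hands out toward zero, to multiples of
$\delta\le\epsilon/36$. The two candidates remain distinct. The
classical bounds still hold, since the contestants could have done the
rounding themselves. Suppose also that the source emits an arbitrary
state in place of the intended one with probability $\nu\le1/9$.

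Rounding does not increase $K$. It changes $n-w$ in Eq.~(\ref{born})
by at most $[2\sqrt2+2(c-1)]\delta\le9\delta\le|t|/4$. Hence
$W\ge\frac89\cdot\frac9{16}\cdot2p=p$ and
$L\le\sigma^q(21\delta^2+\nu)/2$. Using
$\langle t^2\rangle\ge\epsilon^2$, we obtain
\begin{equation}
P_Q\ge1-2000\,\frac{21\delta^2+\nu}{\epsilon^2}.
\label{noisy}
\end{equation}
For example, $\delta=\epsilon/3000$ and
$\nu\le\epsilon^2/(4\times10^5)$ give $P_Q\ge0.99$. The classical value
is at most $3/4$, as in the original GMN contest, if
\begin{equation}
\epsilon=\begin{cases}
\exp(-2^{27+\ell}\sigma^{-q}) & (c=3),\\
2^{-36-\ell}\sigma^q & (c=4).
\end{cases}
\label{choice}
\end{equation}
Each qubit needs $O(\delta^{-2})$ settings and each qutrit
$O(\delta^{-4})$. Table~I lists the resulting requirements. For $c=4$
and fixed $\sigma$, a classical team needs $\log_2(1/\epsilon)-O(1)$
bits to exceed $3/4$. This is optimal up to a constant factor, since
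the contestants can announce their rounded inputs.

\begin{table}[tbp]
\begin{center}
\begin{tabular}{lcc}
\hline\hline
System & Efficiency & Settings per party\\ \hline
3 qubits~\cite{PV15} & $\sigma>0.50$ & $4$\\
8 qubits~\cite{PVB12} & $\sigma>0.38$ & $11$\\
3 qutrits & any $\sigma>0$ & $\exp[O(\sigma^{-3})]$\\
6 qubits & any $\sigma>0$ & $\exp[O(\sigma^{-6})]$\\
4 qutrits & any $\sigma>0$ & $O(\sigma^{-16})$\\
8 qubits & any $\sigma>0$ & $O(\sigma^{-16})$\\
\hline\hline
\end{tabular}
\end{center}
\noindent TABLE I. {\small Detection efficiencies that suffice for a
Bell violation, with one particle per party. The last four rows are
the present games, with $\ell=0$, $P_Q\ge0.99$, and $P_C\le3/4$.}
\end{table}

For the rounded game with $\ell=0$, Eq.~(\ref{bell}) is a Bell
inequality with finitely many settings and two outcomes, in which a
missed detection counts as ``no.'' A local model for the lossy
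statistics would give a classical team the quantum values of $W$ and
$L$, contradicting Eq.~(\ref{main3}) or (\ref{main4}). Thus \emph{the
critical detection efficiency of $|\Psi_3\rangle$, and of the six-qubit
state (\ref{six}), is zero}.

The same proof supplies explicit noise-tolerant tasks in the two-party
setting of Ref.~\cite{GSV26}. Give Bob $a_1,b_1,\dots,b_{c-1}$, and
give Alice everything else. If $f$ is Bob's indicator function, then
$\hat H=\hat f(\lambda,\lambda a_2,\dots,\lambda a_c)$. Plancherel's
theorem again gives Eq.~(\ref{fourier}), now integrated over
$a_2,\dots,a_c$, and the rest of the classical argument is unchanged.
The quantum team shares $\sum_{i=0}^c|ii\rangle/\sqrt{c+1}$. Bob and
Alice project on the row vectors $(1,a_1,b_1,\dots,b_{c-1})$ and
$(-w,1,a_2,\dots,a_c)$, which gives Eq.~(\ref{born}) with $K\le39$.
Hence Eqs.~(\ref{main3}), (\ref{main4}), and (\ref{noisy}) hold with
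$q=2$, for two ququarts and two five-level systems respectively.

The three-qutrit result, in contrast, does not follow from a
two-party bound for any cut of the state. If any two of the three
contestants share a booth, the remaining one holds a qutrit. The
$357$-bit protocol of Ref.~\cite{GSV26} then simulates the experiment.
Guessing its message with shared randomness removes the advantage
whenever $\sigma^3\le2^{-357}$. The effect therefore needs all three
parties to be separated, and for the same reason two qutrits cannot
show it.

It remains to show that qubits cannot replace the three qutrits, and
that no change of rules can make GHZ states work with strategies that
refuse on a missed detection.

\emph{Let $\rho$ be any state of $q=3$ qubits, or the GHZ state of any
number $q\ge2$ of qubits. There is a $\sigma_0>0$, depending only on
$\rho$, with the following property. For $\sigma\le\sigma_0$ and any
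local measurements, a classical team without communication can
reproduce the probabilities of all the outcomes in which every
detector fires, with some contestant refusing in all other cases.}

To prove this, define the \emph{cost} of a nonnegative function $G$ on
a product set as the infimum of the total mass of a positive measure
$\mu$ such that
\begin{equation}
G(z_1,\dots,z_q)=\int\prod_jf_j(z_j,\omega)\,d\mu(\omega),
\label{cost}
\end{equation}
with $0\le f_j\le1$. Cost is countably subadditive and
submultiplicative. In particular, if the domain is partitioned into
product sets, the cost is at most the sum of the costs on the pieces.

It suffices to show that the probability of projecting $\rho$ on unit
vectors $\phi_1,\dots,\phi_q$ has cost less than some finite $C$.
Indeed, refine each measurement into rank-one elements
$u_i|\phi^{(i)}\rangle\langle\phi^{(i)}|$, where $\sum_iu_i=2$. Pad
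$\mu$ to mass $C$ with terms that have $f_j=0$, and let the team draw
$\omega$ from $\mu/C$. Contestant $j$ picks $i$ with probability
$u_i/2$, keeps it with probability $f_j(\phi^{(i)},\omega)$, and
otherwise refuses. This yields the quantum probabilities multiplied by
$2^{-q}/C$. Further random refusals reduce the factor to any smaller
$\sigma^q$.

We use two elementary facts. First, a real-analytic function that is
positive at a point has finite cost on a small box around it. On such
a box, its Taylor series is a positive multiple of
$1+\sum_k\gamma_k\prod_j\chi_{kj}(z_j)$, with real $|\chi_{kj}|\le1$
and $\sum_k|\gamma_k|\le1$. This is a mixture of functions
$1\pm\prod_j\chi_j$. Each of these is the average of
$\prod_j(1+s_j\chi_j)$ over signs with $\prod_js_j=\pm1$, and so has
cost at most $2^q$.

Second, $(x_1+\dots+x_q)^2$ has finite cost for bounded real $x_j$.
Here we mix harmonics, in the spirit of Ref.~\cite{BG11}. Let $\psi$
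be the convolution on $\mathbb R/\mathbb Z$ of the indicator functions
of $q$ short arcs $I_j$, one centered at $1/2$ and the others at $0$.
Then $\psi$ is even and vanishes near the integers. The function
$\psi(\xi\sum_jx_j)$ has cost at most $1$, since it is the average of
$\prod_j1_{I_j}(\xi x_j-\omega_j)$ over uniform $\omega_j$ with zero
sum. A change of variables shows that
$\int_0^\infty\psi(\xi x)\xi^{-3}d\xi$ is a finite positive multiple
of $x^2$. For bounded $x$, the integrand vanishes below some
$\xi_0>0$, so the total mass is finite.

Now let $F$ be a polynomial on a compact product set. Call it
\emph{locally additive} if, near each of its zeros, it equals a
nonvanishing analytic function times a sum $\sum_jv_j(z_j)$ of bounded
complex functions. By the two facts, $|F|^2$ then has finite cost on a
box around every point. A finite cover by such boxes can be refined to
a finite partition into product sets, so $|F|^2$ has finite cost.

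Consider the GHZ state, projected on
$\alpha_j\langle0|+\beta_j\langle1|$. The amplitude is proportional to
$\prod_j\alpha_j+\prod_j\beta_j$. Divide each party's vectors
according to which component is larger in modulus, and factor that
component out. What remains is
\begin{equation}
F=\prod_{j\in S}z_j+\prod_{j\notin S}z_j,\qquad|z_j|\le1,
\label{ghz}
\end{equation}
for some set $S$. Define the \emph{level} of $z$ as the integer $k$
with $2^{-k-1}<|z|\le2^{-k}$, and as $\infty$ for $z=0$. Let $k_j$ be
the level of $z_j$, and let $d$ be the smaller of $\sum_{j\in S}k_j$
and $\sum_{j\notin S}k_j$. If $d=\infty$, then $F=0$.

The points with a given finite $d$ form at most $(d+2)^q$ product
sets, labeled by the numbers $\min(k_j,d+1)$. Take one of them, and
suppose by symmetry that $\sum_{j\in S}k_j=d$. Rescaling each variable
by a power of $2$ turns $F$ into $2^{-d}$ times the same polynomial,
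now with $1/2\le|z_j|\le1$ for $j\in S$ and $|z_j|\le1$ otherwise. On
this compact set, which does not depend on $d$, no variable vanishes
at a zero $z^0$ of the polynomial. Near $z^0$ the polynomial equals
$(1-e^{\sum_jv_j})\prod_{j\in S}z_j$, with $v_j=\pm\ln(z_j/z_j^0)$, so
it is locally additive. The total cost is therefore at most a constant
times $\sum_d(d+2)^q4^{-d}$, which is finite.

For the three-qubit $W$ state, the amplitude is proportional to
$\beta_1\alpha_2\alpha_3+\alpha_1\beta_2\alpha_3+\alpha_1\alpha_2\beta_3$.
Now let $k_j$ be the level of $\alpha_j$. By symmetry, suppose that
$k_1$ is the largest level, with ties broken by the index, and put
$d=\max(k_2,k_3)$. The amplitude vanishes if $d=\infty$. Otherwise,
each of the $2d+1$ possible pairs $(k_2,k_3)$ defines a product set,
on which the amplitude is
\begin{equation}
\alpha_2\alpha_3\,[\beta_1+\alpha'(z_2+z_3)],
\end{equation}
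with $\alpha'=2^d\alpha_1$ and $z_j=2^{-d}\beta_j/\alpha_j$. Here
$|\alpha_2\alpha_3|\le2^{-d}$, $|z_j|\le2$, and
$1\le|\alpha'|^2+|\beta_1|^2\le2$. At a zero of the bracket we have
$\alpha'\ne0$. Nearby the bracket equals
$\alpha'(\beta_1/\alpha'+z_2+z_3)$, so it is locally additive. The
total cost is at most a constant times $\sum_d(2d+1)4^{-d}$, which is
again finite.

Every pure state of three qubits is obtained from the GHZ or the $W$
state by local linear maps, not necessarily invertible~\cite{DVC00}.
Such maps multiply the cost by at most the product of their squared
norms. Every mixed state is a finite mixture of pure ones, and the
statement follows.

An experiment would need a source of one of the states above and, at
each station, an adjustable analyzer followed by a single detector.
For polarization qubits the analyzer consists of wave plates and a
polarizer. The settings can be chosen independently, with the data
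weighted afterwards according to the referee's distribution. Poorer
detectors call for finer settings, lower noise, and more rounds, but
not for a different state. The constants in Eq.~(\ref{choice}) have
not been optimized and are far beyond laboratory reach, so our result
is one of principle.

In summary, a GMN game with three or four contestants can show a
quantum advantage at every detection efficiency, which was the aim of
Ref.~\cite{CL05}. One qutrit per contestant suffices, and so do six
contestants with one qubit each. Among protocols that refuse on a
missed detection, two qutrits, three qubits, and qubit GHZ states of
any fixed size do not suffice. The smallest number of qubits for such
a protocol is therefore four, five, or six, and we leave its exact
value open.

\end{document}
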